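\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfm}{\mathsf m}

\begin{document}

\title{Dissipative Soliton Resonance beyond the Adiabatic Approximation:\\ Existence, Energy Law, and Limiting Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strongly chirped dissipative solitons (DS) of the complex cubic-quintic Ginzburg--Landau equation (CQGLE) are known from a formal adiabatic approximation. We prove that they exist in the full equation when the ratio $\eps$ of self-amplitude to self-phase modulation is small, and that the approximation has an error $O(\eps^2)$. The proof covers both solution branches, both signs of dispersion, and a complex quintic term. We then prove that dissipative soliton resonance (DSR) occurs at fixed $\eps>0$: the energy diverges as $|C-C^*|^{-1/2}$ at a value $C^*$ of the control parameter, beyond which the DS gives way to a stationary front. The resonance is displaced from its adiabatic position. For normal dispersion, zero net loss and no quintic phase modulation, $C^*=2/3+38\eps^2/729+O(\eps^4)$. The limiting field and spectrum at DSR are found in closed form. The spectrum is a Rayleigh--Jeans distribution with a renormalized temperature, multiplied by an explicit interference factor.
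\end{abstract}

\section{Introduction}

A dissipative soliton (DS) is a localized wave sustained by a flow of energy from the regions of gain to the regions of loss. In mode-locked lasers this flow is carried by a strong chirp, and the pulse can store more energy by stretching at a nearly fixed peak power \cite{GA}. Unbounded growth of the energy at finite values of the parameters is called \emph{dissipative soliton resonance} (DSR). It was found by the method of moments and by simulation in \cite{Chang}.

The standard model is the \emph{complex cubic-quintic Ginzburg--Landau equation} (CQGLE) \cite{AK}. Its explicit pulses require constraints on the coefficients \cite{vSH}. Strongly chirped DS are therefore described by the \emph{adiabatic theory} of Podivilov and Kalashnikov \cite{PK,K09} (see also \cite{Kh}). Kalashnikov, Rudenkov, Sorokin and Sorokina \cite{KRSS} used it to locate DSR on a master diagram and to read the DS spectrum as a Rayleigh--Jeans distribution. Later work addresses the limits of energy scaling \cite{K25} and anomalous dispersion \cite{K26,Data}, and is reviewed in \cite{KS}.

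This theory drops the highest derivative of the amplitude and fixes the wavenumber by cancelling a singularity of the truncated equation. It gives no error bound. Nor does it decide whether the divergence of the energy survives when the dropped term is restored. The existence theorems known to us perturb fronts of the real Ginzburg--Landau equation or solitary waves of the Schr\"odinger equation \cite{JKP,Kap}, and a strongly chirped DS has neither limit. The difficulty is that the pulse crosses a \emph{sonic point}, where perturbations of the profile change from exponential to oscillatory and the theory of normally hyperbolic manifolds fails.\footnote{The view of a transonic solution as a canard is taken from the theory of stellar winds \cite{CKW}. There the passage is between two normally hyperbolic branches.}

The article proceeds as follows. Section~\ref{s2} proves that the adiabatic DS approximate exact solutions (Theorem~\ref{T1}). Section~\ref{s3} proves DSR for the untruncated equation and gives its position and energy law (Theorem~\ref{T2}). Section~\ref{s4} derives the spectra and their thermodynamic parameters (Theorem~\ref{T3}). The leading-order formulas belong to the adiabatic theory. What is new is their proof and the results at finite $\eps$.

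\section{Adiabatic theory and exact dissipative solitons}\label{s2}

Let us take the CQGLE in the notation of \cite{KRSS},
\begin{equation}\label{cgle}
\partial_z a=-\sigma a+(\alpha+i\beta)\partial_t^2a+(\kappa-i\gamma)|a|^2a-(\kappa\zeta+i\chi)|a|^4a ,
\end{equation}
with $\alpha,\gamma,\kappa,\zeta>0$, $\sigma\ge0$, and $s=\operatorname{sign}\beta=\pm1$. Normal dispersion is $s=1$. We set
\[
\eps=\frac\kappa\gamma,\quad C=\frac{\alpha\gamma}{|\beta|\kappa},\quad \Sigma=\frac{\sigma\zeta}{\kappa},\quad \nu=\frac{s\chi}{\gamma\zeta},\quad \mu=(C,\Sigma,\nu),\quad \tau=t\sqrt{\frac{\gamma}{|\beta|\zeta}} .
\]
Substitute $a=\zeta^{-1/2}A(\tau)e^{-iqz}$, and replace $A$ by its conjugate if $s=-1$. With $p=|A|^2$ and $Q=sq\zeta/\gamma$, this gives
\begin{gather}
(1-i\eps C)A_{\tau\tau}+[f(p)-i\eps g(p)]A=0,\label{ode}\\
f=Q-n(p),\qquad n=sp+\nu p^2,\qquad g=p-p^2-\Sigma .\notag
\end{gather}
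We assume $0\le\Sigma<1/4$. Then $g=(p_+-p)(p-p_-)$, where $p_\pm=(1\pm\lambda)/2$ and $\lambda=\sqrt{1-4\Sigma}$. The dimensionless energy is $E=\int p\,d\tau$.

For $A=re^{i\varphi}$, the instantaneous frequency $\Omega=\varphi_\tau$ and the flux $J=p\Omega$ obey
\begin{equation}\label{sys}
r_{\tau\tau}=\frac{J^2}{r^3}-Fr,\quad J_\tau=\eps pG,\qquad
F=\frac{f+\eps^2Cg}{1+\eps^2C^2},\quad G=\frac{g-Cf}{1+\eps^2C^2}.
\end{equation}
Note that $F=f+\eps^2CG$ and $G=g-CF$. The system is reversible under $\mathcal R:(r,r_\tau,J)\mapsto(r,-r_\tau,-J)$. Hence an orbit through a fixed point of $\mathcal R$ yields an even $A$.

Where $p$ decreases, we put $r_\tau=-\eps vr$ and $V=v^2$, and use $x=\ln p$ as the independent variable. A dot denotes $d/dx$ and a prime denotes $d/dp$. Since $x_\tau=-2\eps v$, Eqs.~\eqref{sys} become
\begin{equation}\label{wing}
\eps^2(\dot V+V)=\Omega^2-F,\qquad \dot\Omega+\Omega=-\frac{G}{2\sqrt V}.
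\end{equation}
In terms of $W=\Omega^2$ and $k=v/\Omega$ they read
\begin{equation}\label{Wk}
W=F+\eps^2(pk^2W)',\qquad k\,(2W+pW')=-G .
\end{equation}
No approximation has been made so far.

\subsection{Adiabatic DS}

The adiabatic theory is Eq.~\eqref{Wk} at $\eps=0$:
\[
W=f,\qquad k=k_0=-G_0/D,\qquad G_0=g-Cf,\qquad D=2f+pf'.
\]
Let $Q>0$, and let $f$ have a simple first positive zero $p_0$, the peak power. Then $D(0)>0>D(p_0)$. As $D$ is at most quadratic, it has exactly one zero $p_c$ in $(0,p_0)$, and this zero is simple. It is the sonic point. Regularity of $k_0$ requires $G_0(p_c)=0$. Writing $\Pi=-2G_0-CD$, we obtain
\begin{equation}\label{branch}
\Pi(p_c)=2(1+C\nu)p_c^2-(2-sC)p_c+2\Sigma=0,\qquad Q=Q_0=\tfrac32sp_c+2\nu p_c^2 .
\end{equation}
The roots with $\pm\Pi'(p_c)>0$ are the $(\pm)$-branches of \cite{KRSS}. Cancelling the common factor $p-p_c$ gives, for every $\nu$, the factorization asked for in Appendix~A of \cite{KRSS}:
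\begin{equation}\label{k0}
k_0(p)=\frac{1+sC-(1-C\nu)(p+p_c)}{3s+4\nu(p+p_c)} .
\end{equation}

\begin{definition}
A point $(\mu,Q_0)$ is \emph{admissible} if $Q_0>0$, $f$ has a simple first positive zero $p_0$, the sonic point is a simple root of $\Pi$, and $g(p_0)\ge0$. It is \emph{resonant} if, in addition, $g(p_0)=0$.
\end{definition}

The function \eqref{k0} is fractional-linear and has no pole on $[0,p_0]$, so it is monotone there. At an admissible point its end values are $(\Sigma+CQ_0)/(2Q_0)>0$ and $g(p_0)/(p_0|f'(p_0)|)\ge0$. Thus $k_0>0$ on $[0,p_0)$. At a resonant point $k_0'(p_0)<0$, and therefore
\begin{equation}\label{Gneg}
G_0'(p_0)=-k_0'(p_0)D(p_0)<0 .
\end{equation}
Near an admissible point $Q_0$ is a smooth function of $\mu$, and \eqref{branch} gives
\begin{equation}\label{dQ}
\partial_CQ_0=f(p_c)D'(p_c)/\Pi'(p_c)\ne0 .
\end{equation}
At a non-resonant point, the adiabatic DS is the even profile $p_a(\theta)$ defined by
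\[
|\theta|=\int_{p_a}^{p_0}\frac{dp}{2pk_0\sqrt f},\qquad \Omega_a(\theta)=\operatorname{sign}\theta\,\sqrt{f(p_a)} .
\]

\begin{theorem}[Existence and accuracy]\label{T1}
For every compact set of admissible non-resonant points there are $\eps_0,c,K>0$ with the following property. For each point of the set and $0<\eps<\eps_0$, Eq.~\eqref{ode} has an even solution without zeros such that
\[
|Q-Q_0|\le K\eps^2,\qquad |p(\tau)-p_a(\eps\tau)|\le K\eps^2e^{-c\eps|\tau|},\qquad |\Omega(\tau)-\Omega_a(\eps\tau)|\le K\eps^2 .
\]
In particular, $\eps E=\int_0^{p_0}dp/(k_0\sqrt f)+O(\eps^2)$.
\end{theorem}

We construct the core and the wings separately and then match them. Throughout, $\eps$ is small and $\mu$ lies near a fixed admissible point, which may be resonant. The constants $c,K>0$ and those in $O(\cdot)$ and $\asymp$ do not depend on $\eps$ or $\mu$. We fix levels $p_c<p_1<p_2<p_3<p_0$ and put $x_2=\ln p_2$.

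\subsection{DS core}

\begin{proposition}\label{P1}
Near the curve $r_\tau=0$, $J^2=p^2f(p)$, $p_1\le p\le p_0$, there are coordinates $(\xi_+,\xi_-,j)$, of class $\mathcal C^{20}$ jointly with $(Q,\mu,\eps)$, with the following properties. The map $\mathcal R$ exchanges $\xi_\pm$ and reverses the sign of $j$. One has $j=J+O(|\xi_+|+|\xi_-|)$ and
\begin{equation}\label{nf}
\partial_\tau\xi_\pm=\pm\Lambda_\pm\xi_\pm,\quad\Lambda_\pm\ge c,\qquad j_\tau=\eps\,[h(j)+O(|\xi_-|)].
\end{equation}
On the invariant curve $\xi_\pm=0$ one has $r=R(J)$, where $R$ is even, $h=R^2G(R^2)$, and
\begin{equation}\label{M}
J^2/R^4-F(R^2)=\eps^2h\,(R_Jh)_J/R .
\end{equation}
\end{proposition}

\begin{proof}
Treat $(Q,\mu)$ as slow variables with zero velocity. Since $(p^2f)'=pD<0$ on $[p_1,p_0]$, the curve is a smooth graph $r=R_0(J)$, with $R_0$ even and $\partial_JR_0<0$ for $J>0$. At $\eps=0$ it consists of saddles with exponents $\pm\Lambda$, where $\Lambda^2=-2D$.

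We use Fenichel's theorem \cite{Fen,Jones}. In a smooth slow--fast system, a compact normally hyperbolic manifold of equilibria and its local unstable manifold persist for small $\eps$ as locally invariant manifolds. The latter is foliated by fast fibres, which the flow maps into one another. The manifolds and the foliation have any prescribed finite smoothness, jointly with $\eps$.

Write the perturbed unstable manifold as $r_\tau=U(r,J)$. At $\eps=0$ and on the curve,
\begin{equation}\label{U}
U=0,\qquad U_r=\Lambda,\qquad U_J=-\Lambda\,\partial_JR_0 .
\end{equation}
Define $\xi_-=U(r,J)-r_\tau$ and $\xi_+=\xi_-\circ\mathcal R$. By \eqref{U}, $(\xi_+,\xi_-,J)$ are coordinates. Invariance of $\{\xi_-=0\}$ gives $\partial_\tau\xi_-=-U_r(r,J)\xi_-$, and reflection gives the equation for $\xi_+$. The curve $\xi_\pm=0$ is invariant and symmetric. On it $J_\tau=\eps h$ and $r_\tau=\eps R_Jh$, and substitution in \eqref{sys} yields \eqref{M}.

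Each fibre in $\{\xi_-=0\}$ meets this curve once. Let $\hat\jmath(\xi_+,J)$ be the value of $J$ at the intersection. Then $\hat\jmath_\tau=\eps h(\hat\jmath)$ on $\{\xi_-=0\}$, and $\hat\jmath=J$ if $\xi_+=0$ or $\eps=0$. Put
\[
j=\hat\jmath(\xi_+,J)-\hat\jmath(\xi_-,-J)-J .
\]
This function is odd under $\mathcal R$, equals $\hat\jmath$ for $\xi_-=0$, and equals $J$ for $\eps=0$. Hence $j_\tau-\eps h(j)$ vanishes in the last two cases, which proves \eqref{nf}.
\end{proof}

By \eqref{M}, $R=R_0+O(\eps^2)$. At $\eps=0$ and at the admissible point, $h=-pk_0D$. Near a non-resonant point this gives $c\le h\le K$. At a resonant point, \eqref{Gneg} and $p_0-p\asymp J^2$ give $h\asymp j^2$. Since $h$ is even and smooth in all its arguments, $h(j)-h(0)\asymp j^2$ nearby. In both cases
\begin{equation}\label{hbound}
h(j)\asymp h(0)+j^2\qquad\text{whenever }h(0)>0 .
\end{equation}

\subsection{DS wings and the sonic point}

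Appendix~\ref{appA} constructs $\bar Q$, $\bar p_c$ and functions $\bar S,\bar k$ on $[0,p_3]$, all smooth in $(p,\mu,\eps^2)$, which reduce to $Q_0,p_c,(pk_0^2f)',k_0$ at $\eps=0$. With $Q=\bar Q$, $\bar W=F+\eps^2\bar S$ and $\bar V=\bar k^2\bar W$, they satisfy
\begin{equation}\label{approx}
\bar k(2\bar W+p\bar W')=-G,\qquad G(\bar p_c)=0,\qquad (p\bar V)'-\bar S=O(\eps^{12}).
\end{equation}
The last estimate also holds for derivatives in $p$ and $\mu$. Thus \eqref{Wk} is solved up to $O(\eps^{14})$. We now correct this approximation to an exact solution.

\begin{proposition}\label{P2}
For $|\rho|\le\eps^{12}$ there are $Q=Q_\eps(\mu,\rho)$ and a solution of \eqref{wing} on $(-\infty,x_2]$, both $\mathcal C^1$ in $(\mu,\rho)$, such that $\xi_-=\rho$ and $\xi_+=O(\eps^7)$ at $x_2$. The solution differs uniformly from $(\bar V,\bar W^{1/2})$ by $O(\eps^7)$, and $|\partial_\rho Q_\eps|\le K\eps^{-5}$. At $\rho=0$,
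\begin{equation}\label{Qest}
Q_\eps-\bar Q=O(\eps^9),\qquad \partial_\mu(Q_\eps-\bar Q)=O(\eps^4).
\end{equation}
\end{proposition}

\begin{proof}
For $p_1\le p\le p_3$ the approximation defines a curve $(r,r_\tau,J)(\tau)$ within $O(\eps)$ of the curve in Proposition~\ref{P1}. It satisfies the equations for $\xi_\pm$ up to $O(\eps^{14})$, and it needs a time at least $c/\eps$ to pass between any two of the levels $p_1,p_2,p_3$. Integrate $\xi_-$ forward from $p_3$ and $\xi_+$ backward from $p_1$. This gives $\xi_\pm=O(\eps^{14})$ at $p_2$. These values are $\mathcal C^{20}$ in $(\mu,\eps)$, so by Taylor's formula their $\mu$-derivatives are $O(\eps^{14})$ too.

We seek $\mathbf u=(y,w,\delta)$, where $y,w$ are bounded in $\mathcal C^1(-\infty,x_2]$, in the form
\[
Q=\bar Q+\delta,\qquad V=\bar V+y,\qquad \Omega=\Omega_\delta+\eps w,\qquad \Omega_\delta=\big(F|_{Q=\bar Q+\delta}+\eps^2\bar S\big)^{1/2}.
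\]
Equations \eqref{wing} and the boundary condition become $\mathcal F(\mathbf u)=0$, with
\begin{align*}
\mathcal F_1&=\eps(\dot y+y)-2\Omega_\delta w-\eps w^2+\eps[(p\bar V)'-\bar S],\\
\mathcal F_2&=\eps(\dot w+w)+\dot\Omega_\delta+\Omega_\delta+G/(2\sqrt V),\\
\mathcal F_3&=\eps^{-1}\big[U(\sqrt{p_2},\,p_2\Omega(x_2))+\eps\sqrt{p_2V(x_2)}-\rho\big].
\end{align*}
In the supremum norm, $\mathcal F(0)=O(\eps^{13}+|\rho|/\eps)$ and $\partial_\mu\mathcal F(0)=O(\eps^{13})$. The second derivatives of $\mathcal F$ in $(\mathbf u,\mu)$ are $O(1/\eps)$.

Let $L$ be the derivative of $\mathcal F$ at $\mathbf u=0$. After dividing its last component by $p_2U_J\ge c$ (see \eqref{U}), the equation $L\mathbf u=e$ reads
\begin{equation}\label{lin}
\begin{gathered}
\eps(\dot y+y)=\sfa w+e_1,\qquad \eps(\dot w+w)=\sfb y+\delta\,\sfm+e_2,\\
w(x_2)+\varkappa\,y(x_2)+\tilde\varkappa\,\delta=e_3 .
\end{gathered}
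\end{equation}
Here $\varkappa\asymp1$, $|\tilde\varkappa|\le K/\eps$, and $\sfa=2\bar W^{1/2}\ge c$. By \eqref{approx}, $\sfb=G/(4\bar V^{3/2})$ is $p-\bar p_c$ times a function bounded below by $c$. Finally, $\sfm=-\partial_\delta\mathcal F_2$. Since $2\bar W+p\bar W'$ vanishes at $\bar p_c$,
\[
-2\bar V^{1/2}\,\sfm\,\big|_{\bar p_c}=2k_0(p_c)-C+O(\eps^2)=\Pi'(p_c)/D'(p_c)+O(\eps^2),
\]
which is bounded away from zero. Lemma~\ref{L1} of Appendix~\ref{appB} therefore gives $\|L^{-1}\|\le K\eps^{-4}$.

The map $\mathbf u\mapsto\mathbf u-L^{-1}\mathcal F(\mathbf u)$ has Lipschitz constant $O(\eps)$ on the ball $\|\mathbf u\|\le\eps^6$ and maps this ball into itself. Its fixed point obeys $\|\mathbf u\|\le K(\eps^9+\eps^{-5}|\rho|)$. Implicit differentiation gives $\|\partial_\rho\mathbf u\|\le K\eps^{-5}$ and $\|\partial_\mu\mathbf u\|\le K\eps^{-4}(\eps^{13}+\|\mathbf u\|/\eps)$. All the stated bounds follow.
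\end{proof}

On these solutions $v\ge c$, so $p$ decays exponentially as $\tau\to+\infty$. Below, $Q_\eps$ without the argument $\rho$ means its value at $\rho=0$.

\subsection{Matching and DS temporal profiles}

\begin{proposition}\label{P3}
Let $h_0$ be the value of $h(0)$ at $Q=Q_\eps$. If $h_0>0$, one of the wings of Proposition~\ref{P2} continues to an even DS. It reaches $p_2$ at a time $T\asymp\eps^{-1}h_0^{-1/2}$, and on $[0,T]$
\begin{equation}\label{core}
\begin{gathered}
|\xi_+|\le K\eps^7e^{-c(T-\tau)},\qquad |\xi_-|\le e^{-cT},\qquad |Q-Q_\eps|\le K\eps^{-5}e^{-cT},\\
j_\tau=\eps\big[h(j)|_{Q=Q_\eps}+O(\eps^{-5}e^{-cT})\big].
\end{gathered}
\end{equation}
If $h_0\le0$, the wing with $\rho=0$ continues to a stationary front between a plane wave and the vacuum.
\end{proposition}

\begin{proof}
Let $h_0>0$ and $\rho_0=\eps^{13}h_0$. For $|\rho|\le\rho_0$, follow the orbit backward from $p_2$, and stop when either $j=0$ or $|\xi_-|=\rho_0$. On the way $|\xi_+|$ decreases and $|\xi_-|$ increases. Since $|Q-Q_\eps|\le K\eps^8h_0$, Eqs.~\eqref{nf} and \eqref{hbound} give
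\[
j_\tau=\eps\,h(j)|_{Q=Q_\eps}\,(1+O(\eps^8))>0 .
\]
So the orbit stops in finite time. Both exits are transversal, and the stopping point depends continuously on $\rho$. If the orbit stops at $j=0$, the elapsed time is
\[
T\asymp\eps^{-1}\int_0^1\frac{dj}{h_0+j^2}\asymp\eps^{-1}h_0^{-1/2}.
\]
In that case $|\xi_+|\le e^{-cT}<\rho_0/2$ at the stopping point, for all $h_0\in(0,K]$ once $\eps$ is small.

Let $[\xi_+]$ be the point of $[-\rho_0/2,\rho_0/2]$ nearest to $\xi_+$. Evaluated at the stopping point, $\xi_--[\xi_+]$ is continuous in $\rho$, positive at $\rho_0$, and negative at $-\rho_0$. At a zero of this function $|\xi_-|\le\rho_0/2$. The orbit has then stopped at $j=0$, and $\xi_-=\xi_+$ there. This is a fixed point of $\mathcal R$, so reflection completes the DS. Placing this point at $\tau=0$, we have $|\xi_-(\tau)|\le|\xi_+(0)|\le e^{-cT}$. In particular $|\rho|\le e^{-cT}$, and \eqref{core} follows.

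If $h_0\le0$, take $\rho=0$. Then $\xi_-\equiv0$ and $j_\tau=\eps h(j)$, with $h>0$ at the starting point. Backward in time $\xi_+\to0$, and $j$ tends to the nearest zero of $h$, which is nonnegative. The limit is an equilibrium of \eqref{sys}, that is, a plane wave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By compactness it suffices to work near one non-resonant point, where $h_0\asymp1$ and $\eps T\asymp1$. By \eqref{Qest} and \eqref{core}, $Q=Q_0+O(\eps^2)$. In the slow time $\theta=\eps\tau$, the equation for $j$ differs by $O(\eps^2)$ from the adiabatic equation $J_\theta=pG_0$, and $j(0)=0$. Gronwall's inequality, together with $R=R_0+O(\eps^2)$ and $\xi_\pm=O(\eps^7)$, gives the estimates on $[0,T]$.

In the wing, $\Omega=\sqrt f+O(\eps^2)$ and $x_\theta=-2k_0\sqrt f+O(\eps^2)\le-c$. Integrating $d\theta/dx$ gives $\ln p-\ln p_a=O(\eps^2(1+\theta))$. Both $p$ and $p_a$ are $O(e^{-c\theta})$, so the estimates hold there with a smaller $c$. Integration of $p$ gives the energy.
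\end{proof}

\section{Master diagram and dissipative soliton resonance}\label{s3}

The master diagram of \cite{KRSS} displays $E$ against $C$ along the isogains $\Sigma=\mathrm{const}$. We use the definition of DSR given there, but apply it to exact solutions.

\begin{definition}
Equation~\eqref{ode} has a DSR at $C^*$ if, with $\eps,\Sigma,\nu$ fixed, it has DS for all $C$ on one side of $C^*$ and close to it, and their energy tends to infinity as $C\to C^*$.
\end{definition}

At a resonant point $g'(p_0)=G_0'(p_0)+Cf'(p_0)<0$ by \eqref{Gneg}, so $p_0=p_+$. The resonant points are thus obtained as follows. Choose $\Sigma$ and $\nu$ such that
\begin{equation}\label{cond}
Q^*=n(p_+)>0,\qquad n_+=n'(p_+)>0 .
\end{equation}
Let $p_c$ be the zero of $D$ in $(0,p_+)$ at $Q=Q^*$, and put
\begin{equation}\label{C0}
C_0^*=\Gamma(p_c),\qquad \Gamma(p)=\frac{g}{f}\Big|_{Q=Q^*}=\frac{p-p_-}{s+\nu(p+p_+)} .
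\end{equation}
Inequality \eqref{Gneg} then states that $\lambda>C_0^*n_+$. In the next theorem $f,D,\Pi,G_0,k_0$ are taken at $(C_0^*,Q^*)$.

\begin{theorem}[Resonance of the full equation]\label{T2}
Assume \eqref{cond}, $C_0^*>0$, and $\Pi'(p_c)\ne0$. For every sufficiently small $\eps>0$, Eq.~\eqref{ode} has a DSR at
\begin{equation}\label{Cstar}
C^*=C_0^*-\eps^2\,\frac{\Gamma'\,(2W_1+pW_1')}{D'}\bigg|_{p_c}+O(\eps^4),\qquad W_1=C_0^*G_0+(pk_0^2f)' .
\end{equation}
\begin{enumerate}
\item[(i)] In a neighbourhood of $C_0^*$ independent of $\eps$, there is an even DS $A_C$ if $(C-C^*)\Pi'(p_c)>0$, and a stationary front otherwise.
\item[(ii)] Let $Q$ be the wavenumber of $A_C$, choose $A_C(0)>0$, and define
\begin{equation}\label{eta}
\eta=\frac{n_++\eps^2C^*\lambda}{\eps(\lambda-C^*n_+)},\qquad \Xi^2=\frac{\lambda\,(Q^*-Q)}{\lambda-C^*n_+}.
\end{equation}
As $C\to C^*$ at fixed $\eps$, one has $Q\to Q^*$, $|A_C(0)|^2\to p_+$, and, in $L^2(d\vartheta)$,
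\begin{equation}\label{shape}
A_C(\eta\vartheta/\Xi)\to\sqrt{p_+}\,(\cos\vartheta)^{-i\eta}\,\mathbf 1_{|\vartheta|<\pi/2}.
\end{equation}
\item[(iii)] In the same limit,
\begin{equation}\label{energy}
E\sim\frac{\pi\eta p_+}{\Xi}\sim\pi\eta p_+\left[\frac{\lambda-C^*n_+}{\lambda\,|\partial_CQ_\eps(C^*)|}\right]^{1/2}|C-C^*|^{-1/2},
\end{equation}
where $\partial_CQ_\eps(C^*)=f(p_c)D'(p_c)/\Pi'(p_c)+O(\eps^2)$.
\end{enumerate}
\end{theorem}

The values $Q^*$ and $p_+$, the shape \eqref{shape}, and the first relation in \eqref{energy} involve no expansion in $\eps$.

\begin{proof}
\emph{The slow flow near $j=0$.} At $Q=Q^*$ both $f$ and $g$ vanish at $p_+$. Hence $(\sqrt{p_+},0,0)$ is an equilibrium of \eqref{sys} for every $\eps$ and $C$. By \eqref{nf} it has $\xi_\pm=0$, so $R(0)^2=p_+$ and $h(0)=0$.

At $J=0$, the right side of \eqref{M} is $\eps^2R_{JJ}h^2/R=O((Q-Q^*)^2)$. Therefore $R(0)^2-p_+=(Q-Q^*)/(n_++\eps^2C\lambda)$ to first order. Using $G=g-CF$, we get
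\begin{equation}\label{h0}
h(0)=\frac{p_+\lambda\,(Q^*-Q)}{n_++\eps^2C\lambda}+O((Q-Q^*)^2).
\end{equation}
At $Q=Q^*$ we have $h=O(J^2)$ and $R_J=O(J)$, so the right side of \eqref{M} is $O(J^4)$. Then $R^2-p_+=J^2/(p_+^2F'(p_+))+O(J^4)$, and
\begin{equation}\label{h2}
\tfrac12h_{jj}(0)=\frac{G'(p_+)}{p_+F'(p_+)}=\frac{\lambda-Cn_+}{p_+(n_++\eps^2C\lambda)} .
\end{equation}

\emph{Position of the resonance.} By \eqref{dQ} and \eqref{Qest}, $Q_\eps$ is strictly monotone in $C$ on a fixed neighbourhood of $C_0^*$, with the derivative stated in (iii). So $Q_\eps(C)=Q^*$ has a single root $C^*$ there. By \eqref{h0}, $h_0$ has the sign of $Q^*-Q_\eps$. Since $D'(p_c)<0$, this is the sign of $(C-C^*)\Pi'(p_c)$, and Proposition~\ref{P3} gives (i).

The root $\bar C$ of $\bar Q=Q^*$ is smooth in $\eps^2$ and lies within $O(\eps^9)$ of $C^*$. At $C=\bar C$, the condition $G(\bar p_c)=0$ means $\bar C=\Gamma(\bar p_c)$. Moreover $\bar W=f+\eps^2W_1+O(\eps^4)$, and $2\bar W+p\bar W'$ vanishes at $\bar p_c$. Hence
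\[
\bar p_c=p_c-\eps^2\,\frac{2W_1+pW_1'}{D'}\bigg|_{p_c}+O(\eps^4),
\]
which proves \eqref{Cstar}.

\emph{The limit $C\to C^*$.} Now fix $\eps$. Then $h_0\to0$ and $T\asymp\eps^{-1}h_0^{-1/2}$, so the errors $\eps^{-5}e^{-cT}$ in \eqref{core} are $o(h_0)$. In particular $Q^*-Q\sim Q^*-Q_\eps\sim|\partial_CQ_\eps(C^*)|\,|C-C^*|$. By \eqref{h0} and \eqref{h2},
\[
\eps h_0\sim p_+\Xi^2/\eta,\qquad \tfrac12\eps h_{jj}(0)\to1/(\eta p_+).
\]
Put $j=p_+\Xi X$ and $\vartheta=\Xi\tau/\eta$. Equation \eqref{core} becomes $X_\vartheta=(1+X^2)(1+o(1))$, uniformly for bounded $X$. By \eqref{hbound}, $X_\vartheta$ is at least a fixed positive multiple of $1+X^2$ throughout the core. Hence $X\to\tan\vartheta$ locally uniformly on $[0,\pi/2)$. Dominated convergence in $\int dX/X_\vartheta$ gives $\Xi T/\eta\to\pi/2$.

On compact subsets of $[0,\pi/2)$, the variables $\xi_\pm$ are exponentially small in $1/\Xi$. There $p\to p_+$ and $\Omega/\Xi\to\tan\vartheta$, so
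\[
\varphi=\eta\int_0^\vartheta(\Omega/\Xi)\,d\vartheta\to-\eta\ln\cos\vartheta .
\]
The power is bounded, and the wings $|\tau|>T$ carry a bounded energy, which contributes $O(\Xi)$ in the variable $\vartheta$. This proves \eqref{shape}. Taking the squared $L^2$ norm gives \eqref{energy}.
\end{proof}

The equation for $X$ is the stationary Burgers equation familiar from phase dynamics \cite{AK}. Stationary fronts outside the explicit family of \cite{vSH} were reported in \cite{CK}. Theorem~\ref{T2} shows that DSR is the boundary between a family of pulses and a family of stationary fronts.

\begin{example}[Normal dispersion, $\chi=0$]
Here $f=p_+-p$, $p_c=2p_+/3$, $C_0^*=5p_+/3-1$, and $k_0=(p_+-p)/3$. Thus
\[
W_1=C_0^*(p_+-p)(p-p_c)+\tfrac19(p_+-p)^2(p_+-4p),\qquad (2W_1+pW_1')|_{p_c}=\tfrac29C_0^*p_+^2+\tfrac2{243}p_+^3 .
\]
Since $\Gamma'=1$ and $D'=-3$,
\begin{equation}\label{ex1}
C^*=\frac{5p_+}{3}-1+\frac{2p_+^2(46p_+-27)}{729}\,\eps^2+O(\eps^4).
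\end{equation}
The hypotheses hold for $0\le\Sigma<6/25$ with $\Sigma\ne36/169$. For $\Sigma<36/169$ the leading term is the resonance of the $(+)$-branch found in \cite{KRSS}. For larger $\Sigma$ the resonance lies on the $(-)$-branch. At $\Sigma=0$,
\[
C^*=\frac23+\frac{38}{729}\,\eps^2+O(\eps^4),\qquad E\sim\frac{2\pi\,(1+O(\eps^2))}{\eps\sqrt{C-C^*}} .
\]
The adiabatic value $C=2/3$ therefore already lies on the side of the fronts.
\end{example}

\begin{example}[Anomalous dispersion]
For $s=-1$, condition \eqref{cond} is $\nu p_+>1$, which means a strongly saturable self-phase modulation. For instance, $\Sigma=0$ and $\nu=7/2$ give $Q^*=5/2$, $p_c=5/7$, $C_0^*=1/7$, and $\Pi'(p_c)=15/7$. So Theorem~\ref{T2} applies.\footnote{The anomalous-dispersion solution of \cite{K26}, as described in \cite{Data,KS}, has an untruncated adiabatic spectrum and a logarithmically divergent energy. The DS obtained here have a bounded instantaneous frequency and obey \eqref{energy}. We make no claim about that other solution.}
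\end{example}

\section{DS thermodynamics}\label{s4}

The thermodynamic reading of DS in \cite{KRSS,KS} rests on a spectrum of the form $\Theta/(\Xi^2+\omega^2)$, with ``temperature'' $\Theta$ and ``chemical potential'' $-\Xi^2$. This form was derived by the stationary-phase method. We can now establish it for exact solutions in two different limits. Let $\hat A(\omega)=\int Ae^{-i\omega\tau}d\tau$.

\begin{theorem}[Spectra]\label{T3}
(i) For the DS of Theorem~\ref{T1}, the measure $\eps|\hat A|^2d\omega$ converges weakly as $\eps\to0$ to the measure with density
\begin{equation}\label{spec1}
\sum_{0<p<p_0:\ f(p)=\omega^2}\frac{2\pi}{k_0(p)\,|f'(p)|}.
\end{equation}
(ii) For the DS of Theorem~\ref{T2}, at fixed $\eps$ and as $C\to C^*$,
\begin{equation}\label{spec2}
\frac{\Xi\,|\hat A_C(\Xi y)|^2}{2\pi E}\to\frac{1}{\pi(1+y^2)}\;\frac{\cosh\pi\eta-\cos\pi\eta y}{\sinh\pi\eta}\qquad\text{in }L^1(dy).
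\end{equation}
\end{theorem}

\begin{proof}
(i) For fixed $u$, Theorem~\ref{T1} and dominated convergence give
\[
\frac{\eps}{2\pi}\int|\hat A|^2e^{i\omega u}d\omega=\eps\int A(\tau+u)\overline{A(\tau)}\,d\tau\to\int p_a\,e^{iu\Omega_a}d\theta .
\]
By L\'evy's continuity theorem, the limit measure is $2\pi$ times the image of $p_a\,d\theta$ under $\Omega_a$. Since $|d\Omega_a/d\theta|=pk_0|f'|$, its density is \eqref{spec1}.

(ii) By Plancherel's theorem and \eqref{shape}, it suffices to transform the limiting field. Cauchy's integral \cite[Eq.~5.12.5]{DLMF} gives, with $\mathsf\Gamma$ the gamma function,
\[
I(y)=\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{-i\eta}e^{-i\eta y\vartheta}d\vartheta=\frac{\pi\,2^{i\eta}\,\mathsf\Gamma(1-i\eta)}{\mathsf\Gamma(1+\bar\varpi)\,\mathsf\Gamma(1-\varpi)},\qquad \varpi=\frac{\eta(y+i)}2 .
\]
We have $|\mathsf\Gamma(1-i\eta)|^2=\pi\eta/\sinh\pi\eta$. The reflection formula shows that the denominator has modulus $|\pi\varpi/\sin\pi\varpi|$, and $2|\sin\pi\varpi|^2=\cosh\pi\eta-\cos\pi\eta y$. Hence
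\[
|I(y)|^2=\frac{2\pi\,(\cosh\pi\eta-\cos\pi\eta y)}{\eta\,(1+y^2)\sinh\pi\eta}.
\]
By \eqref{energy}, the left side of \eqref{spec2} tends to $\eta|I|^2/(2\pi^2)$, as claimed.
\end{proof}

For $s=1$ and $\chi=0$, Eq.~\eqref{spec1} is the truncated Lorentzian $6\pi/(1+C-5Q_0/3+\omega^2)$, $\omega^2<Q_0$, of \cite{PK,KRSS}. At the resonance, Eq.~\eqref{spec2} says more. In the sense of that limit,
\[
|\hat A_C(\omega)|^2\simeq\frac{\Theta}{\Xi^2+\omega^2}\;\frac{\cosh\pi\eta-\cos(\pi\eta\omega/\Xi)}{\sinh\pi\eta},\qquad \Theta=2\pi\eta p_+ .
\]
All corrections in powers of $\eps$ are absorbed in $\Theta$ and $\Xi$, for any admissible quintic term and either sign of dispersion. What remains is a set of fringes, with a period equal to $2\pi$ over the pulse duration and the exponentially small visibility $1/\cosh\pi\eta$. For $s=1$ and $\chi=\Sigma=0$,
\[
\Theta=\frac{6\pi}{\eps}\Big(1+\frac{200}{243}\,\eps^2+O(\eps^4)\Big),
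\]
whose leading term is the temperature of \cite{KRSS}. These quantities are parameters of a deterministic spectrum, and no statistical ensemble is implied.

\section{Conclusion}

We have shown that the adiabatic DS approximate exact solutions of the CQGLE with an error $O(\eps^2)$. The rule that the singularity at the sonic point must cancel is the leading order of a solvability condition, which selects the wavenumber of the exact solution.

DSR is a property of the full equation at finite $\eps$. It occurs when the selected wavenumber equals that of the continuous wave of power $p_+$. This identifies the resonance, gives its displacement from the adiabatic position, and yields the energy law, the limiting field and the limiting spectrum.

The results concern existence. We have not proved stability or uniqueness of these DS, the threshold $\eps_0$ is not explicit, and the curve where the two branches merge is excluded. Stability is the main remaining question, since it decides how much of the unbounded energy is accessible in a laser.

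\appendix

\section{Factorization to higher orders}\label{appA}

We repeat the cancellation of the singularity at each step of an iteration, an idea used for planar canards in \cite{Brons}. Given a smooth $S(p,\mu,\eps^2)$ with $0\le p\le p_3$, put $W=F+\eps^2S$ and $D_S=2W+pW'$. Determine $(p_c,Q)$ from
\[
G(p_c)=D_S(p_c)=0 .
\]
At $\eps=0$ the Jacobian of this system is $2G_0'+CD'=-\Pi'(p_c)\neq0$. So it has a smooth solution near the adiabatic one. Define
\[
k=-\frac{G}{D_S}=-\frac{\int_0^1G'(p_c+u(p-p_c))\,du}{\int_0^1D_S'(p_c+u(p-p_c))\,du},\qquad \mathcal T[S]=(pk^2W)' .
\]
At $\eps=0$ the last quotient is \eqref{k0}. Its denominator does not vanish, and $k$ and $W$ are positive on $[0,p_3]$. The same holds for small $\eps$, so $\mathcal T[S]$ is smooth.

The function $S$ enters only through $\eps^2S$. If it changes by $O(\eps^{2i})$ with all derivatives, then $p_c$, $Q$, $W$, $k$ and $\mathcal T[S]$ change by $O(\eps^{2i+2})$ with all derivatives. For $S_0=0$ and $S_{i+1}=\mathcal T[S_i]$, induction gives $S_{i+1}-S_i=O(\eps^{2i})$. The choice $\bar S=S_6$, with the corresponding $\bar Q,\bar p_c,\bar k$, proves \eqref{approx}.

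\section{The linear problem at the sonic point}\label{appB}

In this appendix $p_c$ stands for $\bar p_c$, and $x_c=\ln p_c$.

\begin{lemma}\label{L1}
Let $\sfa,\sfb_1,\sfm$ be functions of $p=e^x\in[0,p_2]$, bounded by $K$ in $\mathcal C^1$, and let $\sfb=(p-p_c)\sfb_1$. Assume
\[
\sfa,\sfb_1\ge c,\quad c\le p_c\le p_2-c,\quad |\sfm(p_c)|\ge c,\quad c\le\varkappa\le K,\quad|\tilde\varkappa|\le K/\eps .
\]
For small $\eps$ and bounded continuous data $e$, problem \eqref{lin} has a unique bounded solution on $(-\infty,x_2]$. It satisfies $\|y\|_{\mathcal C^1}+\|w\|_{\mathcal C^1}+|\delta|\le K'\eps^{-4}\|e\|$, where $K'$ depends only on $c$, $K$ and $p_2$.
\end{lemma}

\begin{proof}
Put $(Y,Z)=p\,(y,w)$, $\ell=\eps^{2/3}$, and $u=(x-x_c)/\ell$. The homogeneous system is
\begin{equation}\label{hom}
\eps\dot Y=\sfa Z,\qquad\eps\dot Z=\sfb Y .
\end{equation}
For $(Y,\tilde Z)=(Y,\eps^{-1/3}Z)$ it reads $Y_u=\sfa\tilde Z$, $\tilde Z_u=(\sfb/\ell)Y$. These coefficients are bounded on bounded intervals of $u$.

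\emph{Step 1: the oscillatory side.} For $x\le x_c-\ell$, let $N=Y^2+(\sfa/|\sfb|)Z^2$. On solutions of \eqref{hom},
\begin{equation}\label{N}
\dot N=\frac{\sfa}{|\sfb|}Z^2\,\frac{d}{dx}\ln\frac{\sfa}{|\sfb|},\qquad \frac{d}{dx}\ln\frac{\sfa}{|\sfb|}=\frac{p}{p_c-p}+O(p).
\end{equation}
So $N$ varies by a factor of at most $K/\ell$. Since $c\le N/(Y^2+Z^2)\le K/\ell$, the propagator of \eqref{hom} on this half-line is $O(1/\ell)$ in both directions. Crossing $-1\le u\le0$ costs a factor $O(\eps^{-1/3})$. Hence the propagator is $O(1/\eps)$ on $(-\infty,x_c]$.

In particular, no nonzero homogeneous solution has bounded $(y,w)$. For each $\delta$, the only bounded solution of the two differential equations is therefore the Duhamel integral from $-\infty$. It obeys
\begin{equation}\label{left}
|y|+|w|\le K\eps^{-2}(\|e\|+|\delta|)\qquad(x\le x_c).
\end{equation}

\emph{Step 2: the adjoint solution.} Let $(\phi,\psi)$ be a nonzero solution of \eqref{hom} with $\psi(x_2)=-\varkappa\phi(x_2)$. The ratio $\varrho=-\psi/\phi$ satisfies $\eps\dot\varrho=\sfa\varrho^2-\sfb$. For backward integration on $[x_c,x_2]$, a large constant is an upper barrier and a small multiple of $\sqrt{x-x_c}$ is a lower barrier. Thus $c\sqrt{x-x_c}\le\varrho\le K$, and $\phi$ has no zero there. Normalize $\phi(x_c)=1$. From $\eps\dot\phi=-\sfa\varrho\phi$ we see that $\phi$ decreases and
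\begin{equation}\label{decay}
0<\phi\le e^{-cu^{3/2}}\qquad(x_c\le x\le x_2).
\end{equation}
This bound on $0\le u\le1$ forces $\eps^{-1/3}\psi(x_c)=O(1)$. So $N\le K$ for $(\phi,\psi)$ at $u=-1$. By \eqref{N}, $\dot N\ge-KpN$, and therefore
\begin{equation}\label{osc}
|\phi|\le K,\qquad|\psi|\le K|\sfb|^{1/2}\qquad(u\le-1).
\end{equation}

\emph{Step 3: non-degeneracy.} We claim that $M=\int_{-\infty}^{x_2}p\,\sfm\phi\,dx$ satisfies $|M|\ge c\ell$. Take any sequence of admissible coefficients with $\eps\to0$. Along a subsequence, $p_c$, $\sfm(p_c)$ and $b^3=(\sfa\dot\sfb)(x_c)\ge c$ converge, and $\phi$ converges locally uniformly in $u$. The limit solves $\phi_{uu}=b^3u\phi$, equals $1$ at $u=0$, and is bounded for $u>0$. It is therefore $\mathrm{Ai}(bu)/\mathrm{Ai}(0)$.

By \eqref{decay}, the region $u>B$ contributes to $M/\ell$ an amount that tends to zero as $B\to\infty$, uniformly in $\eps$. For $u<-B$, use $\phi=\eps\dot\psi/\sfb$ and integrate by parts. With \eqref{osc} and $|(p\,\sfm/\sfb)^{\displaystyle\cdot}|\le Kp/\sfb^2$, this gives
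\[
\Big|\int_{-\infty}^{x_c-B\ell}p\,\sfm\phi\,dx\Big|\le K\eps(B\ell)^{-1/2}=K\ell B^{-1/2}.
\]
Since $\int_{-\infty}^\infty\mathrm{Ai}=1$ \cite[Eq.~9.10.11]{DLMF}, we get $M/\ell\to p_c\sfm(p_c)/(b\,\mathrm{Ai}(0))\ne0$. This proves the claim.

\emph{Step 4: solvability.} Solutions of the inhomogeneous equations satisfy
\begin{equation}\label{wr}
\eps\frac{d}{dx}(\phi Z-\psi Y)=p\,[\phi(\delta\,\sfm+e_2)-\psi e_1].
\end{equation}
Integrate from $-\infty$ to $x_2$. The boundary condition in \eqref{lin} is then equivalent to
\[
\delta\,[M+\eps p_2\phi(x_2)\tilde\varkappa]=\eps p_2\phi(x_2)e_3-\int_{-\infty}^{x_2}p\,(\phi e_2-\psi e_1)\,dx .
\]
The functions $\phi,\psi$ are bounded, and $\phi(x_2)\le e^{-c/\eps}$. So $\delta$ is uniquely determined, and $|\delta|\le K\|e\|/\ell$.

\emph{Step 5: the exponential side.} Let $H=Z+\varrho Y=(\phi Z-\psi Y)/\phi$ on $[x_c,x_2]$. Then $H(x_2)=p_2(e_3-\tilde\varkappa\delta)$. Integrating \eqref{wr} backward, and using that $\phi$ decreases, gives $|H|\le K\eps^{-1}(\|e\|+|\delta|)$. Next,
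\[
\eps\dot Y=-\sfa\varrho Y+\sfa H+pe_1,\qquad \sfa\varrho\ge0 .
\]
Forward integration from $x_c$ extends \eqref{left} to all $x\le x_2$. With the bound on $\delta$, this gives $|y|+|w|\le K\eps^{-3}\|e\|$. The differential equations then bound the derivatives by $K\eps^{-4}\|e\|$.
\end{proof}

\end{document}
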